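\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\bbE{\mathbb E}
\newcommand\bbP{\mathbb P}
\newcommand\clA{\mathcal A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Polar Code Moderate Deviation: \\
	A Short Proof by Last Entrance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	A polar code is built by growing a binary tree of synthetic channels
	and sending information through the leaves
	whose Bhattacharyya parameters lie below a threshold.
	Lowering the threshold improves the block error probability
	and widens the gap to capacity.

	Wang and Duursma \cite[Theorem~6]{WD18} proved a trade-off between the two
	that contains both the error exponent and the scaling exponent.
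	Their proof, like its later versions,
	collects promising channels at intermediate depths
	and then accounts for the descendants that turn bad again.

	We give a half-page proof of the same theorem (see Section~\ref{sec:proof}).
	Each path of the tree is charged to the \emph{last} time
	it enters a fixed neighborhood of zero.
	Markov's inequality bounds what happens before that time,
	a binomial tail bounds what happens after it,
	and the products form a geometric series.
\end{abstract}

\section{Introduction}

\subsection{Three Ways to Approach Capacity}

	Let $W$ be a binary erasure channel of capacity $I(W)$.
	Ar\i kan's polar codes \cite{Arikan09} have block length $N_n=2^n$,
	and their rate $R_n$ can tend to $I(W)$
	while their block error probability $P_n$ tends to zero.
	The speed of convergence has been studied in three regimes.

\subsubsection{Error Exponent Regime}

	Here the rate is held fixed.
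	By \cite{AT09}, $P_n\le2^{-N_n^{\beta'}}$ is eventually possible
	if $\beta'<1/2$ and impossible if $\beta'>1/2$.
	Later, \cite{Tal17} gave a short proof of the positive part.
	That proof gives no rate for the gap to capacity.

\subsubsection{Scaling Exponent Regime}

	Here the error probability is held fixed,
	and one asks for which $\mu$ the gap $I(W)-R_n$ is $O(N_n^{-1/\mu})$.
	Computations in \cite{KMTU10,HAU14} point to $\mu\approx3.627$.
	In \cite[Theorem~1]{MHU16}, an approximate eigenfunction $h$
	with eigenvalue below $2^{-1/\mu^*}$ is shown to certify $\mu\le\mu^*$,
	and \cite[Theorem~2]{MHU16} supplies one with $\mu^*=3.639$.

\subsubsection{Moderate Deviations Regime}

	Here one wants $P_n\approx2^{-N_n^{\beta'}}$
	and $I(W)-R_n=O(N_n^{-1/\mu'})$ together.
	In \cite{GX13} this is done for $\beta'=.49$ and some finite $\mu'$.
	In \cite[Theorem~7]{MHU16} it is done along a curve
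	that ends at $\mu'=1+\mu^*$.
	Then \cite[Theorem~6]{WD18} gives a larger region that reaches $\mu'=\mu^*$.
	This is the theorem we reprove.
	It was carried over to other kernels and channels in \cite{WD18b,WD21},
	and its proof was reworked in \cite[Chapter~2]{Wang21}.

\subsection{The Obstacle to a Short Proof: Relapse}

	One step down the tree either squares the erasure probability
	or at most doubles it.
	While the erasure probability is small, doubling hardly matters
	and it is enough to count squarings.
	The difficulty is that a channel that looks good at depth $m$
	may have descendants that relapse.

	The proof in \cite{WD18} makes relapse rare
	by recruiting only channels whose erasure probability
	is exponentially small in $m$.
	This takes four steps.
	\begin{itemize}
		\item Convert $h$ into a bound on fractional moments
			\cite[Lemma~6]{MHU16}.
		\item Deduce that there are enough recruits
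			\cite[Lemmas~4 and~5]{WD18}.
		\item Spread the recruits over many ``pockets'' at different depths,
			and weigh each pocket.
		\item Bound the fraction of descendants for which
			counting squarings is misleading \cite[Lemma~22]{HAU14}.
	\end{itemize}
	The proof in \cite{Wang21} keeps watch lists
	at depths $\sqrt n,2\sqrt n,\dotsc$,
	from which channels are promoted, dropped, and possibly readmitted.

\subsection{Avoiding the Obstacle: The Last Entrance}

	We file each path under the last time it drops below a constant $\delta$
	(Fig.~\ref{fig:last}).
	By definition it does not relapse afterward.
	At that time it lies in the fixed interval $[\delta^2,\delta]$,
	where $h$ can be used as it is.
	None of the four steps is then needed.

	Two ideas are borrowed.
	Absorbing the doubling into the exponent,
	along paths that stay small forever, is the key step of \cite{Tal17},
	where the starting time is a constant.
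	Multiplying a mass of order $2^{-m/\mu^*}$ by a binomial tail
	over the remaining $n-m$ steps is the accounting of \cite{WD18}.
	Splitting a path at a last visit is, of course,
	a classical device in the theory of Markov chains.
	What we add is the observation that it joins these two ideas directly.

	\begin{figure}\centering
		\begin{tikzpicture}[x=.48cm,y=.48cm,line cap=round,line join=round]
			\fill[lightgray](0,1.5)rectangle(14,2.5);
			\draw[->](0,0)--(14.3,0)node[right]{$k$};
			\draw[->](0,0)--(0,5)node[above]{$Z_k$};
			\draw(0,1.5)node[left]{$\delta^2$}(0,2.5)node[left]{$\delta$};
			\draw[thick](0,4)--(1,4.5)--(2,3.2)--(3,2)--(4,2.4)--(5,2.9)
				--(6,3.4)--(7,2.1)--(8,1.2)--(9,1.5)--(10,1.8)--(11,1)
				--(12,.5)--(13,.7);
			\draw[dotted](7,2.1)--(7,0)node[below]{$\tau$}
				(13,.7)--(13,0)node[below]{$n$};
		\end{tikzpicture}
		\caption{Erasure probabilities along one path (not to scale).
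			The first entrance into $[0,\delta]$ is followed by a relapse.
			The last one happens at time $\tau$
			and lands in the shaded window.}
		\label{fig:last}
	\end{figure}

\section{Preliminary}

\subsection{Polar Codes over Erasure Channels}

	Write $Z(W)=1-I(W)$ for the erasure probability of $W$.
	Polarization turns an erasure channel with erasure probability $\xi$
	into two children with erasure probabilities $\xi^2$ and $2\xi-\xi^2$.
	After $n$ rounds there are $2^n$ synthetic channels.
	A polar code is a set $\clA_n$ of them, and its rate is $R_n=|\clA_n|/2^n$.
	Under successive cancellation decoding, $P_n$ is at most
	the sum of the erasure probabilities of the channels in $\clA_n$
	\cite[Proposition~2]{Arikan09}.

\subsection{Bhattacharyya Process}

	Let $B_1,B_2,\dotsc$ be independent fair bits.
	Put $Z_0\coloneqq Z(W)$ and
	\begin{equation}
		Z_{k+1}\coloneqq\begin{cases}
			Z_k^2 & \text{if }B_{k+1}=1; \\
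			2Z_k-Z_k^2 & \text{if }B_{k+1}=0.
		\end{cases}
	\end{equation}
	Then $Z_n$ is the erasure probability
	of a uniformly random synthetic channel of depth $n$.
	In both cases $Z_{k+1}\ge Z_k^2$.

\subsection{The Eigenfunction Hypothesis} \label{sec:h}

	As in \cite{MHU16,WD18}, we are given $\mu^*>2$ and a function
	$h\colon[0,1]\to[0,1]$ that vanishes at $0$ and $1$,
	is positive in between, and satisfies
	\begin{equation} \label{eq:h}
		\lambda\coloneqq\sup_{0<\xi<1}\frac{h(\xi^2)+h(2\xi-\xi^2)}{2h(\xi)}
		<2^{-1/\mu^*}.
	\end{equation}
	Positivity is meant in the sense those papers use:
	$h$ is bounded away from zero on compact subintervals of $(0,1)$.
	This is automatic if $h$ is continuous or concave.
	Appendix~\ref{app:read} shows that this reading costs no generality.

\subsection{Standard Lemmata}

	The following three facts are well known.
	For completeness, Appendix~\ref{pf:standard} proves each in a few lines.

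	\begin{lemma}[polarization \cite{Arikan09}] \label{lem:limit}
		$\bbP(Z_k\to0)=I(W)$.
	\end{lemma}

	\begin{lemma}[Markov's inequality] \label{lem:markov}
		For $0<a\le b<1$ and $m\ge0$,
		\begin{equation}
			\bbP(a\le Z_m\le b)\le\frac{\lambda^m}{\inf_{[a,b]}h}.
		\end{equation}
	\end{lemma}

	\begin{lemma}[binomial tail] \label{lem:tail}
		Let $H_2$ be the binary entropy function. For $0<p\le1/2$,
		\begin{equation}
			\bbP(B_1+\dotsb+B_k\le pk)\le2^{-k(1-H_2(p))}.
		\end{equation}
	\end{lemma}

\section{Main Result}

	\begin{theorem}[{\cite[Theorem~6]{WD18}}] \label{thm:main}
		Let $h$ and $\mu^*$ be as in Section~\ref{sec:h}.
		Let $0\le\beta'\le1/2$ and $\mu'>\mu^*$ satisfy
		\begin{equation} \label{eq:cond}
			\frac{1-\pi}{\mu'-\mu^*\pi}
			+H_2\Bigl(\frac{\beta'\mu'}{\mu'-\mu^*\pi}\Bigr)<1
		\end{equation}
		for every $\pi\in[0,1]$.
		Then for every $n\ge0$ some polar code of block length $2^n$ has
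		\begin{equation} \label{eq:goal}
			P_n\le2^n\cdot2^{-2^{\beta'n}}
			\quad\text{and}\quad
			I(W)-R_n\le C\,2^{-n/\mu'},
		\end{equation}
		where $C$ depends on neither $n$ nor $W$.
	\end{theorem}
	\begin{IEEEproof}
		An outline is in Section~\ref{sec:sketch}
		and the full argument is in Section~\ref{sec:proof}.
	\end{IEEEproof}

	The ranges of $\beta'$ and $\mu'$ are implicit in \cite{WD18}
	and cannot be dropped (Appendix~\ref{app:read}).
	The next two consequences are also known; see
	\cite[Corollaries~8 and~9]{WD18} and \cite[Chapter~2]{Wang21}, respectively.

	\begin{corollary} \label{cor:ends}
		Formula~\eqref{eq:goal} holds
		for every $\mu'>\mu^*$ with some $\beta'>0$,
		and for every $\beta'\in[0,1/2)$ with some finite $\mu'$.
	\end{corollary}
	\begin{IEEEproof}
		This is checked in Appendix~\ref{pf:ends}.
	\end{IEEEproof}

	\begin{corollary} \label{cor:bms}
		Theorem~\ref{thm:main} holds
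		for all symmetric binary-input discrete memoryless channels
		if, in Formula~\eqref{eq:h}, the term $h(2\xi-\xi^2)$ is replaced
		by the supremum of $h$ over $[\xi\sqrt{2-\xi^2},\,2\xi-\xi^2]$.
	\end{corollary}
	\begin{IEEEproof}
		The same proof applies, as Appendix~\ref{pf:bms} explains.
	\end{IEEEproof}

\section{Sketch of Proof of Theorem~\ref{thm:main}} \label{sec:sketch}

	The gap to capacity comes from paths that tend to zero
	but are still above the threshold at depth $n$.
	Suppose such a path enters $[0,\delta]$ for the last time at depth $m$.
	Its first $m$ bits put it in $[\delta^2,\delta]$,
	which has probability $O(\lambda^m)$.
	Its next $n-m$ bits contain few squarings,
	which by Formula~\eqref{eq:cond} has probability
	at most $2^{m/\mu^*-n/\mu'}$.
	We multiply the two bounds and sum over $m$.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\subsection{Choose the Code and Two Constants}

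	Let $\clA_n$ consist of the synthetic channels with erasure probability
	at most $\theta\coloneqq2^{-2^{\beta'n}}$.
	Then $P_n\le2^n\theta$ and $R_n=\bbP(Z_n\le\theta)$,
	so only the gap remains to be bounded.

	The first term of Formula~\eqref{eq:cond} is nonnegative,
	so the argument of $H_2$ never equals $1/2$.
	That argument is continuous in $\pi$ and starts at $\beta'\le1/2$,
	so it stays below $1/2$.
	By compactness there is an $\epsilon>0$ such that, for all $\pi\in[0,1]$,
	\begin{gather}
		p(\pi)\coloneqq\frac{(\beta'+\epsilon)\mu'}{\mu'-\mu^*\pi}<\frac12, \\
		1-H_2(p(\pi))>\frac{1-\pi}{\mu'-\mu^*\pi}. \label{eq:slack}
	\end{gather}
	Since $2^{-\epsilon}<1$, there is a $\delta\in(0,1/2]$ such that
	\begin{equation} \label{eq:absorb}
		2\xi\le\xi^{2^{-\epsilon}}\quad\text{for }0\le\xi\le\delta.
	\end{equation}

\subsection{Split at the Last Entrance}

	For $m\ge0$ define the events
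	\begin{align}
		E_m &\coloneqq \{m=0\text{ or }\delta^2\le Z_m\le\delta\}, \\
		F_m &\coloneqq \{S_m\le(\beta'+\epsilon)n\},
	\end{align}
	where $S_m\coloneqq B_{m+1}+\dotsb+B_n$, which is zero if $m\ge n$.
	They depend on disjoint sets of bits, so $E_m$ and $F_m$ are independent.
	We claim that
	\begin{equation} \label{eq:cover}
		\{Z_k\to0\text{ and }Z_n>\theta\}
		\subseteq\bigcup_{m\ge0}(E_m\cap F_m).
	\end{equation}

	Take a path in the left-hand side.
	Let $\tau\ge0$ be the least integer
	such that $Z_k\le\delta$ for all $k\ge\tau$.
	If $\tau\ge1$, then $Z_{\tau-1}>\delta$
	and hence $Z_\tau\ge Z_{\tau-1}^2>\delta^2$.
	So the path lies in $E_\tau$.

	If $\tau\ge n$, the path trivially lies in $F_\tau$.
	Otherwise, Formula~\eqref{eq:absorb} gives
	$Z_{k+1}\le Z_k^{2^{B_{k+1}-\epsilon}}$ for all $k\ge\tau$.
	Iterating from $Z_\tau\le1/2$, we get
	\begin{equation}
		2^{-2^{\beta'n}}<Z_n
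		\le Z_\tau^{2^{S_\tau-\epsilon(n-\tau)}}
		\le2^{-2^{S_\tau-\epsilon n}}.
	\end{equation}
	Thus $S_\tau<(\beta'+\epsilon)n$, and the path lies in $F_\tau$.
	This proves Formula~\eqref{eq:cover}.
	(We never condition on $\tau$,
	so it does not matter that $\tau$ is not a stopping time.)

\subsection{Estimate the Two Events}

	Put $c\coloneqq1/\inf_{[\delta^2,\delta]}h\ge1$.
	By Lemma~\ref{lem:markov}, for all $m\ge0$,
	\begin{equation} \label{eq:E}
		\bbP(E_m)\le c\lambda^m.
	\end{equation}
	We also have, for all $m\ge0$,
	\begin{equation} \label{eq:F}
		\bbP(F_m)\le2^{m/\mu^*-n/\mu'}.
	\end{equation}
	This is trivial if $m/\mu^*\ge n/\mu'$.
	Otherwise $\pi\coloneqq m\mu'/(n\mu^*)$ lies in $[0,1)$.
	Then $n-m=n(\mu'-\mu^*\pi)/\mu'>0$ and $(\beta'+\epsilon)n=p(\pi)(n-m)$.
	Lemma~\ref{lem:tail} and Formula~\eqref{eq:slack} now give
	\begin{align}
		-\log_2\bbP(F_m) &\ge (n-m)\bigl(1-H_2(p(\pi))\bigr) \notag\\
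		&\ge \frac{n(1-\pi)}{\mu'}=\frac n{\mu'}-\frac m{\mu^*}.
	\end{align}

\subsection{Sum Up the Gap to Capacity}

	By Lemma~\ref{lem:limit} and
	Formulas~\eqref{eq:cover}, \eqref{eq:E}, and~\eqref{eq:F},
	\begin{align}
		I(W)-R_n &= \bbP(Z_k\to0)-\bbP(Z_n\le\theta) \notag\\
		&\le \bbP(Z_k\to0\text{ and }Z_n>\theta) \notag\\
		&\le \sum_{m\ge0}\bbP(E_m)\,\bbP(F_m) \notag\\
		&\le c\,2^{-n/\mu'}\sum_{m\ge0}\bigl(2^{1/\mu^*}\lambda\bigr)^m.
	\end{align}
	The series converges by Formula~\eqref{eq:h}.
	So Theorem~\ref{thm:main} holds with
	$C\coloneqq c/(1-2^{1/\mu^*}\lambda)$.
	\hfill\IEEEQED

\section{Future Works}

\subsection{Regarding a Converse}

	It is asked in \cite{WD18} whether the region of Formula~\eqref{eq:cond}
	can be enlarged, and we do not settle this.
	Formula~\eqref{eq:cover} forgets that the path stays below $\delta$
	after depth $m$.
	A converse along these lines would have to show that this loses little,
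	and would need a lower bound matching Lemma~\ref{lem:markov}.

\subsection{Regarding the Constant}

	The constant $C$ is explicit but large near the boundary of the region,
	because $\delta$ is exponentially small in $1/\epsilon$.
	It would be useful to know how fast $C$ must really grow there.

\section{Concluding Remarks}

	The trade-off of \cite{WD18} follows from one union bound
	over the time of last entrance into $[0,\delta]$.
	The eigenfunction is used once, on a fixed interval.
	The parameter $\pi$ in Formula~\eqref{eq:cond} is that time,
	measured in units of $n\mu^*/\mu'$.

\appendix

\subsection{Proofs of Lemmata~\ref{lem:limit}--\ref{lem:tail}}
	\label{pf:standard}

	\emph{Lemma~\ref{lem:limit}.}
	The process $Z_k$ is a bounded martingale,
	so it converges almost surely to a limit of mean $Z_0$.
	Since $|Z_{k+1}-Z_k|=Z_k(1-Z_k)$, the limit is $0$ or $1$.
	It is therefore $0$ with probability $1-Z_0=I(W)$.

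	\emph{Lemma~\ref{lem:markov}.}
	Formula~\eqref{eq:h} and $h(0)=h(1)=0$ give
	$\bbE h(Z_{k+1})\le\lambda\,\bbE h(Z_k)$.
	Hence $\bbE h(Z_m)\le\lambda^mh(Z_0)\le\lambda^m$.
	Apply Markov's inequality to $h(Z_m)$.

	\emph{Lemma~\ref{lem:tail}.}
	Toss $k$ times a coin that shows $1$ with probability $p\le1/2$.
	Each string with at most $pk$ ones has probability at least
	$p^{pk}(1-p)^{(1-p)k}=2^{-kH_2(p)}$.
	So at most $2^{kH_2(p)}$ of the $2^k$ strings are of this kind.

\subsection{Proof of Corollary~\ref{cor:ends}} \label{pf:ends}

	In Formula~\eqref{eq:cond} the first term is at most $1/\mu'$,
	and the argument of $H_2$ is at most $q\coloneqq\beta'\mu'/(\mu'-\mu^*)$.
	So it suffices that $q\le1/2$ and $1/\mu'+H_2(q)<1$.
	For fixed $\mu'>\mu^*$ this holds when $\beta'$ is small.
	For fixed $\beta'<1/2$ it holds when $\mu'$ is large.

\subsection{Proof of Corollary~\ref{cor:bms}} \label{pf:bms}

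	Let $Z_k$ be the Bhattacharyya parameter
	of the synthetic channel selected by $B_1,\dotsc,B_k$.
	Then $Z_{k+1}=Z_k^2$ if $B_{k+1}=1$, and
	$Z_k\sqrt{2-Z_k^2}\le Z_{k+1}\le2Z_k-Z_k^2$ otherwise
	\cite[Section~II]{MHU16}.
	So the proof of Lemma~\ref{lem:markov} works under the modified hypothesis.
	Lemma~\ref{lem:limit} and the union bound on $P_n$
	are proved for these channels in \cite{Arikan09}.
	Beyond these facts, all that Section~\ref{sec:proof} needs
	of a step with $B_{k+1}=0$ is $Z_k^2\le Z_{k+1}\le2Z_k$.

\subsection{On the Reading of the Hypotheses} \label{app:read}

	This appendix compares statements and is not used in the proofs above.

	\emph{The ranges of $\mu'$ and $\beta'$.}
	If $0<\mu'\le\mu^*$, the denominators in Formula~\eqref{eq:cond}
	vanish at some $\pi\in[0,1]$.
	If $\beta'<0$, the entropy is undefined.
	If $1/2<\beta'<1$, Formula~\eqref{eq:cond} does hold for large $\mu'$,
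	but such $\beta'$ are not achievable when $0<I(W)<1$ \cite{AT09}.

	\emph{The positivity of $h$.}
	The wording in \cite{MHU16,WD18} is that $h(\xi)>0$ on $(0,1)$.
	Both papers rely on \cite[Lemma~6]{MHU16}, whose constant $c_3$
	is the supremum of $(\xi(1-\xi))^\alpha/h(\xi)$ over an interior interval
	and is taken to be finite.
	This is why we read positivity as in Section~\ref{sec:h}.

	Moreover, Theorem~\ref{thm:main} holds for any $h$
	for which the criterion \cite[Theorem~1]{MHU16} is granted.
	Pick $\nu\in(2,\mu^*)$ with $\lambda<2^{-1/\nu}$.
	That criterion is established in the form
	\begin{equation}
		\bbP(Z_m\le\eta2^{-m})\ge I(W)-O(2^{-m/\nu})
	\end{equation}
	for each fixed $\eta\in(0,1)$, uniformly in $W$.
	For $\eta<a\le b<1$ we have
	\begin{align}
		I(W)=\bbE[1-Z_m] &\ge (1-2^{-m})\,\bbP(Z_m\le\eta2^{-m}) \notag\\
		&\quad+(1-b)\,\bbP(a\le Z_m\le b).
	\end{align}
	Hence $\bbP(a\le Z_m\le b)=O(2^{-m/\nu})$.
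	This is Formula~\eqref{eq:E} with $2^{-1/\nu}$ in place of $\lambda$
	and another constant $c$,
	and Section~\ref{sec:proof} uses $h$ nowhere else.

\end{document}
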